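# Prescribed Fatou and Julia components: unbounded sets and entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martí-Pete, Rempe and Waterman characterised the bounded Fatou and Julia components of meromorphic functions. We remove the boundedness hypothesis, and characterise all Julia components and all non-dense Fatou components of transcendental meromorphic functions. We also show that no poles are needed to realise the boundary components of a full compact set as Julia components. In particular, every Jordan curve is a Julia component of a transcendental entire function; this was open even for the unit circle. Finally, we answer a further question of the same authors by constructing an entire function with a bounded simply connected wandering domain $U$ such that $\partial U\ne\partial\operatorname{fill}(\overline U)$.

## 1. Introduction

For a meromorphic function $f$ on $\mathbb C$, let $F(f)$, $J(f)=\mathbb C\setminus F(f)$ and $I(f)$ denote its Fatou, Julia and escaping sets. Closures and boundaries are taken in $\mathbb C$. A domain $U$ is *regular* if $U=\operatorname{int}\overline U$. A compact set $K$ is *full* if $\mathbb C\setminus K$ is connected. For any compact $K$, we write $\operatorname{fill}(K)$ for the complement of the unbounded component of $\mathbb C\setminus K$.

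### Previously known results

Martí-Pete, Rempe and Waterman [MRW1, Theorems 1.1 and 1.2] proved two characterisations:

- A **bounded** domain is a Fatou component of a meromorphic function if and only if it is regular.
- A **compact** connected set is a Julia component of a meromorphic function if and only if it has empty interior.

Both follow from [MRW1, Theorem 1.3], which is the case of compact $E$ in Theorem A below.

For unbounded sets, Učakar [U] realised two classes of domains as wandering domains of entire functions: interior components of "uniformly accessible" closed subsets of a strip, and certain preimages of bounded domains under the exponential map. He also realised general simply connected open sets approximately.

For entire functions and full compact $K$, it is shown in [MRW2, Theorem 1.7], extending Boc Thaler [BT], that one can have $\partial K\subset J(f)$ with all components of $\operatorname{int}K$ wandering. Evdoridou, Martí-Pete and Rempe [EMR] also prescribe the dynamics along the orbit of $K$. However, their construction requires poles to make the components of $\partial K$ into *components* of $J(f)$, even when $K$ is full. To our knowledge, the following questions have remained open.

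**Question 1** ([MRW2, Remark 1.9(i)], [MRW1, §1]). Given a full compact set $K$, is there a transcendental entire function for which every component of $\partial K$ is a Julia component? Can the unit circle, or any explicit non-degenerate continuum, be a Julia component of such a function?

**Question 2** ([MRW2, Question 1.16], [MRW1, §1]). Does every bounded simply connected Fatou component $U$ of a transcendental entire function satisfy $\partial U=\partial\operatorname{fill}(\overline U)$?

### New results

We first remove boundedness from all three main theorems of [MRW1].

**Theorem A.** *Let $E\subset\mathbb C$ be a non-empty closed set such that $\mathbb C\setminus E$ is unbounded. There is a transcendental meromorphic function $f$ whose iterates are defined and injective on $E$, such that the sets $f^n(E)$, $n\ge0$, are pairwise disjoint, $f^n\to\infty$ uniformly on $E$, and:*

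1. *every component of $\partial E$ is a component of $J(f)$;*
2. *every component of $E$ is a component of $I(f)$ and of $\overline{I(f)}$;*
3. *every component of $\operatorname{int}E$ is a wandering domain of $f$.*

The hypothesis on $\mathbb C\setminus E$ is necessary, because $J(f)$ is unbounded.

**Theorem B.**

1. *A domain $U$ that is not dense in $\mathbb C$ is a Fatou component of some transcendental meromorphic function if and only if $U$ is regular and $\mathbb C\setminus U$ is unbounded.*
2. *A non-empty closed connected set $X\subsetneq\mathbb C$ is a Julia component of some transcendental meromorphic function if and only if it has empty interior.*

In the excluded cases, the component is the whole Fatou set or the whole plane.

Next we remove the poles, answering Question 1 positively.

**Theorem C.** *Let $K\ne\emptyset$ be a full compact set. There is a transcendental entire function $f$ whose iterates are injective on $K$, such that the sets $f^n(K)$ are pairwise disjoint, $f^n\to\infty$ uniformly on $K$, and:*

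1. *every component of $\partial K$ is a component of $J(f)$;*
2. *every component of $\operatorname{int}K$ is a wandering domain of $f$.*

Thus every continuum $X$ with $X=\partial\operatorname{fill}(X)$ is a Julia component of a transcendental entire function. This covers all Jordan curves, all non-separating continua with empty interior, and the boundary of the Mandelbrot set.

The answer to Question 2 is negative.

**Theorem D.** *There is a transcendental entire function with a bounded simply connected wandering domain $U$ such that $\partial U$ meets the interior of $\operatorname{fill}(\overline U)$.*

Nevertheless, the characterisations of [MRW1] fail for entire functions, even for simply connected domains.

**Theorem E.**

1. *A continuum whose fill is a closed round disc is a Julia component of some transcendental entire function if and only if it is the boundary circle. In particular, the Apollonian gasket is never such a component.*
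2. *Let $U\subsetneq\mathbb D$ be a domain containing a path $\rho(t)e^{i\theta(t)}$, with $\theta$ continuous, $\rho(t)\to1$ and $|\theta(t)|\to\infty$. Then $U$ is not a Fatou component of a transcendental entire function.*

So an outward spiral as in [MRW1, Figure 2] cannot be realised by a transcendental entire function if its limiting curve is a round circle. We do not obtain a complete characterisation in the entire case.

**Sources of the methods.** Inductive Runge approximation in dynamics goes back to Eremenko and Lyubich [EL], and we use it as in [BT, MRW1, MRW2]. Separating a set from its complement by subsets of an attracting basin is the idea of [MRW1]. For Theorem A we work on the sphere, with corrections that are small outside a single small disc. For Theorems C and D we replace the basin by annuli mapped into one another, as in Baker's example [Ba2]. We produce these annuli with high powers of a lemniscate polynomial; such polynomials were used to approximate sets by polynomial Julia sets in [LY].

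## 2. Preliminaries

Write $D(a,r)$ for an open disc, $\mathbb D=D(0,1)$, $\mathbb T=\partial\mathbb D$, and $\chi$ for the chordal metric.

**Dynamics.** We use the following standard facts about a transcendental meromorphic function $f$; see [Be]. The Julia set is completely invariant, unbounded and perfect. It either equals $\mathbb C$ or has empty interior. If $f$ is entire, then every $w\in\mathbb C$, with at most one exception, has this *blowing-up property*: whenever an open set $V$ meets $J(f)$, we have $w\in f^n(V)$ for all large $n$.

**Theorem 2.1** ([Ba1], [BRS, Theorem 1.2]). *Let $U$ be a multiply connected Fatou component of a transcendental entire function $f$. Then $U$ is wandering. If $V\subset U$ is open and $z_0\in V$, there is $\alpha>0$ such that, for all large $n$,*
$$f^n(V)\supset\{w:|f^n(z_0)|^{1-\alpha}<|w|<|f^n(z_0)|^{1+\alpha}\}.$$

**Topology.** By Alexander duality, a compact plane set homeomorphic to a full compact set is full, and a disjoint union of two full compact sets is full.

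**Approximation.** Runge's theorem says that a function holomorphic and finite near a compact set $Q\subsetneq\widehat{\mathbb C}$ is a uniform limit on $Q$ of rational functions with poles off $Q$. If $Q\subset\mathbb C$ is full, polynomials suffice.

Hilbert's lemniscate theorem [R, Theorem 5.5.8] says that if $L\neq\emptyset$ is full and compact and $V\supset L$ is open, then there is a non-constant polynomial $P$ with
$$|P|<1\ \text{ on }L,\qquad |P|\ge\lambda>1\ \text{ on }\mathbb C\setminus V.$$
In particular, $V$ contains a full compact neighbourhood of $L$, namely $\{|P|\le1\}$.

**Lemma 2.2.** *Let $L\neq\emptyset$ be full and compact, let $g$ be holomorphic near $L$, and let $Y\subset\mathbb C$ be closed and disjoint from $L$. For all $\varepsilon,M>0$ there are polynomials $p$ of arbitrarily large degree with*
$$|p-g|<\varepsilon\ \text{ on }L,\qquad |p|>M\ \text{ on }Y.$$

*Proof.* Choose a polynomial $q$ with $|q-g|<\varepsilon/2$ on $L$. Choose $P$ as above for $V=\mathbb C\setminus Y$. There are $C$ and $m\ge0$ with $|q|\le C|P|^m$ on $\{|P|\ge1\}$. Put $p=q+P^N$. As $N\to\infty$, we have $P^N\to0$ uniformly on $L$. On $Y$, for large $N$,
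$$|p|\ge|P|^m\bigl(|P|^{N-m}-C\bigr)\ge\lambda^{N-m}-C>M.\qquad\square$$

**Stability.** We use the following elementary fact; compare [MRW2, Corollary 2.7].

> **(S)** Let $\Omega\subset\widehat{\mathbb C}$ be open and $g:\Omega\to\widehat{\mathbb C}$ holomorphic. Let $Y$ be compact, with $g^i(Y)\subset\Omega$ for $0\le i<n$. If holomorphic maps $g_\nu$ converge to $g$ uniformly on $\Omega$, then $g_\nu^n\to g^n$ uniformly on a neighbourhood of $Y$.

Hence an inclusion of $g^n(Y)$ in an open set persists under sufficiently good approximation. By Hurwitz's theorem, so does univalence of $g^n$ near $Y$.

## 3. Proofs of Theorems A and B

### Set-up

Put $K=E\cup\{\infty\}$, a compact subset of $\widehat{\mathbb C}$. Since $\mathbb C\setminus E$ is open and unbounded, we can choose discs $D_j=D(c_j,r_j)$, $j\ge0$, with $r_j\le1$ and $c_j\to\infty$, such that the closed discs $D_j^*=\overline{D(c_j,2r_j)}$ are pairwise disjoint and miss $E$. Let $B=D(c_0,r_0/2)$.

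For $t>0$, let $M_t$ be the union of the compact set $\{z:\chi(z,K)\ge t\}$ and the finitely many $D_j^*$ that meet it. Then:

- $M_t$ is a compact subset of $\mathbb C\setminus E$, and each point of $\mathbb C\setminus E$ lies in $M_t$ for all small $t$;
- $\partial M_t\subset\{z:0<\chi(z,K)\le t\}$;
- $\partial M_t$ misses every $\overline{D_j}$, because $D_j^*$ is either contained in $M_t$ or disjoint from it.

### The induction

For $j\ge1$ we construct a rational function $f_j$ whose poles lie in $D_0\cup\dots\cup D_{j-1}$. We also choose numbers $t_k\in(0,1/k)$ and $m_k>0$ for $1\le k<j$, and write $\Gamma_k=\partial M_{t_k}$. The map $g=f_j$ will satisfy:

- **(a)** $|g-c_0|<r_0/4$ on $\overline B$.
- **(b)** $g^k(K)\subset D_k$ for $1\le k\le j$, and $g^j$ is univalent near $K$.
- **(c)** For $1\le k<j$, we have $g^i(\Gamma_k)\subset D_i$ for $1\le i\le k$, and $g^{k+1}(\Gamma_k)\subset B$.
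- **(d)** For $1\le k<j$, we have $|g^k(z)-g^k(w)|>m_k$ whenever $z,w\in K$ and $\chi(z,w)\ge1/k$.

To start, choose $\delta>0$ so small that $\mu(z)=c_1+\delta/(z-c_0)$ maps $K$ into $D_1$. By Runge's theorem, let $f_1$ approximate $\mu$ on $\widehat{\mathbb C}\setminus D_0$ and the constant $c_0$ on $\overline B$. By (S), a good enough approximation satisfies (a) and (b). Conditions (c) and (d) are vacuous.

Suppose $f_j$ is given. Choose $t_j<1/j$ so small that $f_j^j$ is univalent near $N=\{\chi(\cdot,K)\le t_j\}$, and $f_j^i(N)\subset D_i$ for $1\le i\le j$. By compactness, choose $m_j>0$ such that the inequality in (d) holds for $g=f_j$ and $k=j$.

The compact sets $f_j^j(K)$ and $f_j^j(\Gamma_j)$ are disjoint. Choose disjoint compact neighbourhoods $L$ and $L'$ of them in $D_j$. Let $\varphi$ be a complex affine map of $D_j$ onto $D_{j+1}$. Near the compact set $Q=(\widehat{\mathbb C}\setminus D_j)\cup L\cup L'$, define
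$$g_*=\begin{cases}f_j&\text{near }\widehat{\mathbb C}\setminus D_j,\\ \varphi&\text{near }L,\\ c_0&\text{near }L'.\end{cases}$$
Then $g_*$ satisfies (a)–(d) with $j+1$ in place of $j$. These conditions evaluate $g_*$ only at interior points of $Q$, because $K$, $\overline B$, the sets $\Gamma_k$, and the discs $D_i$ with $i<j$ all miss $\overline{D_j}$.

Apply Runge's theorem to $g_*-f_j$, which is zero near $\widehat{\mathbb C}\setminus D_j$ and holomorphic near $L\cup L'$. By (S), we obtain a rational function $h_j$ with poles only in $D_j$ such that $f_{j+1}=f_j+h_j$ satisfies (a)–(d) for $j+1$, and
$$|h_j|\le2^{-j}\quad\text{on }\widehat{\mathbb C}\setminus D_j.\tag{1}$$
This completes the induction.

### The limit

Every compact subset of $\mathbb C$ meets only finitely many $D_j$. By (1), $f=f_1+\sum_{j\ge1}h_j$ is meromorphic in $\mathbb C$, and $f-f_j\to0$ locally uniformly. The series also converges uniformly on $K$. So $f|_E$ extends continuously to $K$, with value $\lim f_j(\infty)$ at $\infty$.

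If $z_j\to z\in\mathbb C$, then $f_j(z_j)\to f(z)$. Applying this successively along orbits in (a)–(d), we get, for all $k\ge1$,
$$f(\overline B)\subset B,\qquad f^k(K)\subset\overline{D_k},\qquad f^{k+1}(\Gamma_k)\subset\overline B.$$
We also get $|f^k(z)-f^k(w)|\ge m_k$ for $z,w\in E$ with $\chi(z,w)\ge1/k$.

Distinct points of $E$ therefore have distinct images under all large iterates, and hence under all iterates. The sets $f^n(E)$ are pairwise disjoint, and $f^n\to\infty$ uniformly on $E$. In particular, $E\subset I(f)$ and $\operatorname{int}E\subset F(f)$.

By (1), $f$ is bounded on the unbounded set $\mathbb C\setminus\bigcup_jD_j$. On the other hand, $f$ tends to $\infty$ along an escaping orbit. So $f$ has no limit at $\infty$, and is transcendental.

### The components

Since $f(\overline B)\subset B$, the disc $\overline B$ lies in the basin $\mathcal B$ of an attracting fixed point. This basin is a union of Fatou components. It contains every $\Gamma_k$ and misses $J(f)\cup\overline{I(f)}$.

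A connected set that meets both $E$ and $\mathbb C\setminus E$ meets both $M_{t_k}$ and its complement for large $k$, so it meets $\Gamma_k$. Thus
$$\text{a connected subset of }\mathbb C\setminus\mathcal B\text{ that meets }E\text{ is contained in }E.\tag{2}$$
Applying (2) to components of $I(f)$ and of $\overline{I(f)}$ proves assertion 2.

Suppose $z\in\partial E\cap F(f)$. The Fatou component containing $z$ misses $\mathcal B$, because $z$ escapes. By (2), this open set lies in $E$, which is impossible. Hence $J(f)\cap E=\partial E$, and (2) gives assertion 1.

Let $U$ be a component of $\operatorname{int}E$. Since $\partial U\subset\partial E\subset J(f)$, it is a Fatou component. For $n\ge1$, let $U_n$ be the Fatou component containing the open set $f^n(U)$. As $f^n|_E$ extends continuously to $K$, with some value $p_n$ at $\infty$, we have
$$\partial f^n(U)\subset f^n(\partial U)\cup\{p_n\}\subset J(f)\cup\{p_n\}.$$
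The connected set $U_n\setminus\{p_n\}$ therefore lies in $f^n(U)$, so $U_n\subset\overline{D_n}$. Hence the $U_n$ are distinct, which proves assertion 3 and Theorem A. $\square$

### Proof of Theorem B

Let $U$ be a non-dense Fatou component of a transcendental meromorphic function $f$. Then $\mathbb C\setminus U\supset J(f)$ is unbounded. The Fatou set is non-empty, hence dense, so it differs from $U$ and is disconnected. By [MRW1, Lemma 2.2], every component of a disconnected Fatou set is regular.

Conversely, let $U$ be regular with unbounded complement. If $\overline U$ contained a set $\{|z|>R\}$, so would $\operatorname{int}\overline U=U$. Hence $E=\overline U$ has unbounded complement, and Theorem A makes $U=\operatorname{int}E$ a wandering domain.

If $X\ne\mathbb C$ is a Julia component, then $J(f)\ne\mathbb C$, so $X$ has empty interior. Conversely, if $X$ is closed and connected with empty interior, apply Theorem A to $E=X=\partial X$. $\square$

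## 4. Proof of Theorem C

### A scheme used in Sections 4 and 5

We construct radii $1=R_0<R_1<\cdots$ tending to $\infty$, and from now on write
$$\Delta_j=\{|z|\le R_j\},\qquad D_j=D(R_j+2,1).$$
At stage $j$ we have $R_0,\dots,R_{j+1}$, a polynomial $f_j$, and a list of conditions $\mathcal P_j$ satisfied by $f_j$. Each list is *stable*: there is $\eta_j\in(0,1)$ such that every entire $g$ with $|g-f_j|\le\eta_j$ on $\Delta_j$ satisfies $\mathcal P_j$. We always require
$$|f_{j+1}-f_j|\le2^{-j-1}\min(\eta_0,\dots,\eta_j)\quad\text{on }\Delta_j.\tag{3}$$
Then $f_{j+1}$ satisfies $\mathcal P_j$. Moreover, the $f_j$ converge locally uniformly to an entire function $f$ that satisfies every $\mathcal P_j$.

### The induction

After an affine conjugation, assume $K\subset D_0$. Put
$$a_j=(R_j+3)^2,\qquad A_j=\{a_j\le|z|\le R_{j+1}\},$$
where we will have $R_{j+1}>a_j$. We also choose numbers $t_k\in(0,2^{-k})$ and put $\Gamma_k=\{z:\operatorname{dist}(z,K)=t_k\}$. The list $\mathcal P_j$ is:

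- **(a)** $g^k(K)\subset D_k$ for $0\le k\le j$, and $g^j$ is univalent near $K$.
- **(b)** $g(A_k)\subset\operatorname{int}A_{k+1}$ for $0\le k<j$.
- **(c)** For $0\le k<j$, we have $g^i(\Gamma_k)\subset D_i$ for $0\le i\le k$, and $g^{k+1}(\Gamma_k)\subset\operatorname{int}A_{k+1}$.

For $k<j$ we have $A_k\subset\Delta_j$ and $D_k\subset\operatorname{int}\Delta_j$, so the list is stable by (S). Start with $f_0=0$ and $R_1=17$.

Given stage $j$, choose $t_j<2^{-j}$ so small that $f_j^j$ is univalent near $N=\{\operatorname{dist}(\cdot,K)\le t_j\}$, and $f_j^i(N)\subset D_i$ for $0\le i\le j$. The set $f_j^j(K)$ is full and disjoint from $f_j^j(\Gamma_j)$. Choose a compact neighbourhood $L'\subset D_j$ of $f_j^j(\Gamma_j)$ that misses $f_j^j(K)$. Then choose a full compact neighbourhood $L\subset D_j\setminus L'$ of $f_j^j(K)$.

Apply Lemma 2.2 on the full set $\Delta_j\cup L$, with
$$g_*(z)=\begin{cases}f_j(z)&\text{near }\Delta_j,\\ z+R_{j+1}-R_j&\text{near }L,\end{cases}\qquad Y=L'\cup A_j,\qquad M=a_{j+1}.$$
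Call the resulting polynomial $f_{j+1}$. By (S), if $\varepsilon$ is small enough, then:

- (3) holds;
- (a) holds for $j+1$;
- $f_{j+1}^i(\Gamma_j)\subset D_i$ for $i\le j$, and $f_{j+1}^j(\Gamma_j)\subset L'$.

Now choose $R_{j+2}>\max_Y|f_{j+1}|$. Since $|f_{j+1}|>a_{j+1}$ on $Y$, we get $f_{j+1}(L'\cup A_j)\subset\operatorname{int}A_{j+1}$. So $\mathcal P_{j+1}$ holds.

### The limit

The limit $f$ has injective iterates on $K$, and $f^n(K)\subset D_n$. Its iterates tend to $\infty$ uniformly on $K$ and on each $A_k$. Hence $\operatorname{int}K$ and all $\operatorname{int}A_k$ lie in $F(f)$. By (c), so do all $\Gamma_k$.

Suppose $z\in\partial K\cap F(f)$. Then $f^n\to\infty$ uniformly on a disc about $z$. On this disc, $u_n=\log|f^n|$ is positive and harmonic for large $n$. Since $z\in\partial K$, there are $z_k\in\Gamma_k$ with $z_k\to z$. By (a) and (c),
$$u_{k+1}(z_k)>2\log(R_{k+1}+3)>2u_{k+1}(z).$$
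For large $k$ this contradicts Harnack's inequality. Hence $J(f)\cap K=\partial K$. In particular $f$ is transcendental, since the escaping points of a polynomial lie in its Fatou set.

A connected set meeting both $K$ and $\mathbb C\setminus K$ meets some $\Gamma_k\subset F(f)$. So a Julia component that meets $\partial K$ lies in $J(f)\cap K=\partial K$. This proves assertion 1.

If $U$ is a component of $\operatorname{int}K$, then $\partial f^n(U)\subset f^n(\partial U)\subset J(f)$. So $f^n(U)\subset D_n$ is a Fatou component for each $n\ge0$, and $U$ is wandering. $\square$

## 5. Proof of Theorem D

We build an increasing sequence of continua inside the future domain $U$. At each step we attach the lift of a long spiral. The lift comes close to every point of a Jordan curve surrounding the fixed disc $H=D(0,4)$. The spiral itself does not separate the plane, so the next polynomial can map it into a small disc.

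### The induction

We use the scheme of Section 4, with additional radii $s_j$ satisfying $R_j+4\le s_j$ and $9s_j<R_{j+1}$. In this section put
$$B_j=D(0,s_j),\qquad A_j=\{9s_j\le|z|\le R_{j+1}\}.$$
At stage $j$ we also have $s_0,\dots,s_j$ and continua $T_0,\dots,T_j$, with $T_k\subset\operatorname{int}T_{k+1}$ for $k<j$. The list $\mathcal P_j$ is:

- **(a)** $|g|<1/2$ on $\Delta_0$.
- **(b)** $g(\overline{B_k})\subset B_{k+1}$ and $g(A_k)\subset\operatorname{int}A_{k+1}$ for $0\le k<j$.
- **(c)** For $0\le k\le j$, we have $g^i(T_k)\subset\operatorname{int}\Delta_k$ for $0\le i<k$, and $g^k(T_k)\subset D_k$.

This list is stable by (S). Start with $f_0=0$, $s_0=5$, $R_1=46$ and $T_0=\overline{D(3,1/2)}$.

Given stage $j$, let $G=f_j^j$. This is a non-constant polynomial, equal to the identity if $j=0$.

**Step 1: a surrounding curve.** By (b), $G(\overline H)\subset B_j$. Choose $r\in(R_j+3,s_j)$ such that $G(\overline H)\subset D(0,r)$ and no critical value of $G$ has modulus $r$.

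Let $\Omega_j$ be the component of $G^{-1}(D(0,r))$ containing $H$. By the maximum principle it is simply connected. Its boundary $C_j$ is therefore a single Jordan curve in the smooth level set $\{|G|=r\}$. The continuum $T_j$ meets $H$, and $G(T_j)\subset D_j\subset D(0,r)$. Hence $T_j\subset\Omega_j$.

For $0\le i\le j$, the connected set $f_j^i(\overline{\Omega_j})$ contains $f_j^i(0)\in\Delta_0$. It misses $A_i$, since otherwise $G(\overline{\Omega_j})$ would meet $A_j$ by (b). Hence
$$f_j^i(\overline{\Omega_j})\subset D(0,9s_i)\subset\operatorname{int}\Delta_{i+1}\qquad(0\le i\le j).\tag{4}$$
In particular, $H\subset\Omega_j\subset D(0,45)$.

**Step 2: a spiral.** Define an injective path $\sigma:[-1,\infty)\to D(0,r)$ as follows. On $[-1,0]$, it is the segment from $G(3)\in D_j$ to $R_j+3\in\partial D_j$. For $t\ge0$, put $\sigma(t)=\rho(t)e^{it}$, where $\rho$ is continuous and strictly increasing, $\rho(0)=R_j+3$, and $\rho(t)\to r$.

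The map $G:\Omega_j\to D(0,r)$ is a finite branched covering, and $\sigma$ meets its critical values only finitely often. So $\sigma$ has a lift $\tilde\sigma$ in $\Omega_j$ starting at $3$. By properness, $\operatorname{dist}(\tilde\sigma(t),C_j)\to0$.

On an annular neighbourhood of $C_j$ we can write $G=\psi^\ell$, where $\psi$ is conformal and maps $C_j$ onto the circle of radius $r^{1/\ell}$. For large $t$,
$$\psi(\tilde\sigma(t))=\rho(t)^{1/\ell}e^{i(t+\mathrm{const})/\ell}.$$
Thus $\tilde\sigma$ accumulates at every point of $C_j$. Choose $\tau>0$ such that every point of $C_j$ is within distance $2^{-j}$ of $\tilde\sigma([-1,\tau])$.

The set $\overline{D_j}\cup\sigma([0,\tau])$ is a closed disc with an arc attached at one endpoint, so it is full. It lies in $B_j\setminus\Delta_j$. Choose a full compact neighbourhood $L\subset B_j\setminus\Delta_j$ of it.

Let $T_{j+1}$ be the closed $\delta$-neighbourhood of the continuum $T_j\cup\tilde\sigma([-1,\tau])$. Take $\delta>0$ so small that $T_{j+1}\subset\Omega_j$ and $G(T_{j+1})\subset\operatorname{int}L$. Then
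$$\operatorname{dist}(z,T_{j+1})\le2^{-j}\qquad\text{for all }z\in C_j.\tag{5}$$

**Step 3: the next polynomial.** Apply Lemma 2.2 on $\Delta_j\cup L$, with
$$g_*=\begin{cases}f_j&\text{near }\Delta_j,\\ R_{j+1}+2&\text{near }L,\end{cases}\qquad Y=\{|z|\ge s_j\},\qquad M=1.$$
We obtain a polynomial $f_{j+1}$ of degree $d\ge3$. By (4) and (S), if $\varepsilon<1$ is small enough, then (3) holds and (c) holds for $k=j+1$.

All zeros of $f_{j+1}$ lie in $B_j$. Let $a$ be its leading coefficient, and put $m=|a|(2s_j)^d$. Factorising $f_{j+1}$ gives
$$|f_{j+1}|\le m\ \text{ on }\overline{B_j},\qquad |f_{j+1}|\ge|a|(8s_j)^d\ge64m\ \text{ on }A_j.$$
Since $f_{j+1}(L)\subset D_{j+1}$, we have $m>R_{j+1}$. Put $s_{j+1}=2m\ge R_{j+1}+4$, and choose $R_{j+2}>\max_{A_j}|f_{j+1}|$. As $64m>9s_{j+1}$, we have $R_{j+2}>9s_{j+1}$, and (b) holds for $k=j$. This establishes $\mathcal P_{j+1}$.

### The limit

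Let $f$ be the limit function. The set $T=\bigcup_kT_k$ is open and connected, and $f^n(T_k)\subset D_n$ for $n\ge k$. So $T$ lies in a Fatou component $U$ on which $f^n\to\infty$. By (a), the orbit of $0$ is bounded.

*The function $f$ is transcendental.* An affine map satisfying (a) has no escaping points. For a polynomial of degree at least two, $(f^n)'(z)\to\infty$ at each escaping point whose orbit avoids the critical points. This would apply to all but countably many points of $\operatorname{int}T_0$. But $f^n(T_0)\subset D_n$, so these derivatives are bounded by Cauchy's estimate.

*The domain $U$ is simply connected, bounded and wandering.* Let $U_k$ be the Fatou component containing $f^k(U)$. It contains the open set $V=f^k(\operatorname{int}T_0)$, and $f^n(V)\subset D_{n+k}$ contains no annulus centred at $0$. By Theorem 2.1, $U_k$ is simply connected.

Each $A_i$ lies in $F(f)$ by (b). If $U_k$ met $A_i$, it would contain $A_i$. Being simply connected, it would then contain the non-escaping point $0$, which is impossible. Since $U_k$ meets $D_k$, we conclude that
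$$U\subset D(0,45),\qquad U_k\subset\{R_k<|z|<9s_k\}\quad(k\ge1).$$
So $U$ is bounded and wandering.

*The fill of $\overline U$ contains $H$.* Let $\gamma$ be any path from a point of $H$ to the circle $\{|z|=46\}$. Since $H\subset\Omega_j\subset D(0,45)$, the path meets every $C_j$. By (5), $\operatorname{dist}(\gamma,U)=0$, so $\gamma$ meets $\overline U$. Thus no point of $H$ lies in the unbounded component of $\mathbb C\setminus\overline U$.

Finally, the open disc $H$ contains $3\in U$ and $0\notin U$. It therefore contains a point of $\partial U$, and this point is interior to $\operatorname{fill}(\overline U)$. $\square$

## 6. Proof of Theorem E

The inner and outer *collars* of $\mathbb T$ of width $\delta\in(0,1)$ are $\{1-\delta<|z|<1\}$ and $\{1<|z|<1+\delta\}$.

**Proposition 6.1.** *Let $f$ be a transcendental entire function with $\mathbb T\subset J(f)$. Suppose that, on one fixed side of $\mathbb T$, every collar contains a path in $F(f)$ along which $\arg z$ increases by $4\pi$. Then $\mathbb D\subset F(f)$.*

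*Proof.* Fix $n\ge1$. Put $g=f^n$ and $Z=g^{-1}(g(\mathbb T))$. The set $Z$ is closed and contained in $J(f)$.

**Step 1: some collar $N$ on the given side misses $Z$.** Otherwise there are $z_k\in Z$ on that side and $w_k\in\mathbb T$ with
$$g(z_k)=g(w_k),\qquad z_k\to\zeta\in\mathbb T,\qquad w_k\to\omega\in\mathbb T.$$
In particular, $g(\omega)=g(\zeta)$. Choose a neighbourhood $V\subset D(\zeta,1/2)$ of $\zeta$ on which $g=g(\zeta)+\psi^m$, where $\psi$ maps $V$ conformally onto a disc centred at $0$.

For large $k$, the image of the short arc of $\mathbb T$ from $w_k$ to $\omega$ is a path in $g(V)$ from $g(z_k)$ to $g(\zeta)$. Stop this path when it first reaches $g(\zeta)$, and lift it. We obtain a path in $Z\cap V$ from $z_k$ to $\zeta$.

A subpath crosses the collar of width $\bigl||z_k|-1\bigr|$ from one boundary circle to the other, within the sector $|\arg(z/\zeta)|<1$. By hypothesis, a path in $F(f)$ crosses this sector from one radial side to the other, within the same collar. The two paths intersect, which is a contradiction.

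**Step 2: $g(\mathbb D)\cap g(\mathbb T)=\emptyset$.** Suppose $N$ is an inner collar. Then $Z\cap\mathbb D$ is compact. So $g(\mathbb D)\cap g(\mathbb T)=g(Z\cap\mathbb D)$ is both compact and relatively open in the connected set $g(\mathbb T)$. It omits the points of maximal modulus in $g(\mathbb T)$, so it is empty.

Suppose $N$ is an outer collar. Then $g(N)$ is connected, misses $g(\mathbb T)$, and contains points of modulus greater than $\max_{\mathbb T}|g|$. So it lies in the unbounded component $W$ of $\mathbb C\setminus g(\mathbb T)$, and hence $g(\mathbb T)\subset\overline W$. The open set $g(\mathbb D)$ misses $W$ by the argument principle, so it misses $\overline W$.

**Step 3: rotational symmetry.** By Step 2, $g$ maps $\mathbb D$ properly, with some degree $d_n$, onto a bounded complementary component of the continuum $g(\mathbb T)$. This component is simply connected. So $g=h\circ b$ on $\mathbb D$, where $h$ is conformal and $b$ is a Blaschke product of degree $d_n$.

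Let $S$ be the finite set consisting of $b(\infty)$ and the critical values of $b$. For $z,w\in\mathbb C$, we claim that
$$b(z)=b(w)\notin S\quad\Longrightarrow\quad g(z)=g(w).\tag{6}$$
To see this, continue the two corresponding inverse branches $\beta_1,\beta_2$ of $b$ along a path in $\widehat{\mathbb C}\setminus S$ ending in $\mathbb D$. Both branches remain finite. Since $b^{-1}(\mathbb D)=\mathbb D$, we have $g\circ\beta_1=h=g\circ\beta_2$ near the endpoint. The identity theorem gives (6).

Suppose $b(w_0)=b(\infty)$ for some $w_0\in\mathbb C$. For every $z$ of large modulus there is then $w\in D(w_0,1)$ with $b(z)=b(w)\notin S$. By (6), $g$ is bounded, which is absurd.

So $b$ has local degree $d_n$ at $\infty$, and by reflection also at $0$. Hence $b$ is a Möbius function of $z^{d_n}$, and $g(e^{2\pi i/d_n}z)=g(z)$. It follows that $J(f)=g^{-1}(J(f))$ is invariant under rotation by $2\pi/d_n$.

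**Step 4: conclusion.** Suppose $\mathbb D$ meets $J(f)$. As $J(f)$ is perfect, $\mathbb D$ contains arbitrarily many disjoint discs meeting $J(f)$. By the blowing-up property, $d_n\to\infty$. The closed set $J(f)$ is therefore invariant under all rotations about $0$.

Since $F(f)\ne\emptyset$, the Julia set contains no annulus. So the connected set $f(\mathbb T)\subset J(f)$ lies on a circle $|w|=c>0$. Then $f(z)\overline{f(1/\bar z)}=c^2$ for all $z\ne0$, and $f$ is meromorphic at $\infty$. This contradicts transcendence. $\square$

*Proof of Theorem E.* For assertion 1, circles are realised by Theorem C. Conversely, let $X$ be a Julia component whose fill is, after affine conjugation, $\overline{\mathbb D}$. Then $\mathbb T\subset X$.

Zoretti's theorem [W, Chapter VI] states that a component of a compact plane set is enclosed by Jordan curves that miss the set and lie arbitrarily close to the component. Apply it to the component $X$ of $J(f)\cap\{|z|\le2\}$. Every outer collar then contains a Jordan curve in $F(f)$ surrounding $\mathbb D$. Traversing these curves twice, we can apply Proposition 6.1. It gives $\mathbb D\subset F(f)$, so $X=\mathbb T$.

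For assertion 2, suppose $U$ is a Fatou component. The given path accumulates at every point of $\mathbb T$, so $\mathbb T\subset\partial U\subset J(f)$. Proposition 6.1 applies on the inner side and gives $\mathbb D\subset F(f)$. Hence $U=\mathbb D$, contrary to assumption. $\square$
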